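\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title{Matroid flat counts can have almost any upper half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a matroid of rank $r$, the number of flats of rank $k$ is nondecreasing in $k$ up to $k=r/2$. We show that for $r/2+7\sqrt r\le k<r$ these numbers can appear in any order, and with essentially any ratios. Hence the largest possible number of peaks in rank $r$ is $r/4+O(\sqrt r)$. We also show that the smallest rank in which Rota's unimodality conjecture fails is six, and that the flat counts of a graphic matroid can have arbitrarily many peaks.
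\end{abstract}

\maketitle

\section{Introduction}

The Whitney numbers of the second kind $W_0,W_1,\dots,W_r$ of a matroid of rank $r$ count its flats of each rank. Rota conjectured that this sequence is always unimodal \cite{Rota}, and Mason conjectured that it is log-concave \cite{Mason}. The first half of the sequence does behave as Rota predicted. This is part of the top-heavy conjecture of Dowling and Wilson \cite{DW}, which was established by Huh and Wang in the representable case \cite{HW} and by Braden, Huh, Matherne, Proudfoot, and Wang in general.

\begin{theorem}[\cite{BHMPW}]\label{thm:topheavy}
In a matroid of rank $r$, we have $W_i\le W_j$ whenever $i\le j\le r-i$.
\end{theorem}

The conjectures of Rota and Mason were both disproved in 2026. Larson found graphs that violate log-concavity \cite{Larson}, and Divoux, Lowen, and Wang obtained non-unimodal matroids from them by means of Whittle's $q$-lift \cite{DLW,Whittle}. By a \emph{peak} of a sequence we mean a maximal run of equal consecutive terms that are larger than the terms adjacent to the run, and by a peak of a matroid we mean a peak of $(W_0,\dots,W_r)$. The main theorem of Divoux, Larson, Lowen, and Wang \cite{DLLW} is that every positive integer is the number of peaks of some matroid. In the positive direction, Dong, Liu, and Mao have since proved the points-lines-planes conjecture, and in particular the inequality $W_2^2\ge W_1W_3$ \cite{DLM}.

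To get $m+1$ peaks, the construction in \cite{DLLW} uses rank $m(3t-2)+1$, where $t$ is large in terms of $m$, and the peaks that it finds have corank at most $3m+1$. This leaves open what can happen in most of the range not covered by Theorem~\ref{thm:topheavy}. We show that, outside a window of width $O(\sqrt r)$, anything can happen.

\begin{theorem}\label{thm:main}
Let $r$ and $\ell$ be positive integers with $\ell\le r/2-7\sqrt r$, and let $c_1,\dots,c_\ell$ and $\varepsilon$ be positive real numbers. There are a matroid of rank $r$ and a number $\lambda>0$ such that $W_0<W_1<\dots<W_{r-\ell}$ and
\[
\abs{\lambda^{-1}W_{r-\ell-1+i}-c_i}<\varepsilon\qquad\text{for }1\le i\le \ell .
\]
The matroid can be chosen to be representable over a finite field of any given characteristic.
\end{theorem}

In particular, $W_{r-\ell},\dots,W_{r-1}$ can appear in any of the $\ell!$ strict orders. By Theorem~\ref{thm:topheavy}, this is false for $\ell>r/2$ when $r\ge3$. We also obtain the maximum number of peaks asymptotically.

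\begin{corollary}\label{cor:peaks}
A matroid of rank $r\ge2$ has at most $(r+2)/4$ peaks. For each positive integer $m\le r/4-\frac72\sqrt r$, there is a matroid of rank $r$ with exactly $m$ peaks.
\end{corollary}

These constructions say nothing in small rank, where we use a different one.

\begin{theorem}\label{thm:small}
If $m\ge2$ and $r\ge 5m-4$, then there is a matroid of rank $r$ with exactly $m$ peaks. Consequently, Rota's conjecture holds for all matroids of rank $r$ if and only if $r\le5$.
\end{theorem}

For comparison, the explicit non-unimodal example in \cite{DLLW} has rank $82$. (We make no attempt to keep our ground sets small.) The proof of Theorem~\ref{thm:small} shows that $W_k^2\ge W_{k-1}W_{k+1}$ can fail for each $k\ge4$. Together with \cite{DLM}, this settles Mason's inequality at every index other than $k=3$.

The non-unimodal matroids of \cite{DLW,DLLW} contain long lines, so they are not binary. Our last result gives counterexamples to Rota's conjecture that are representable over every field.

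\begin{theorem}\label{thm:graphic}
For every $m$, there is a graphic matroid with at least $m$ peaks.
\end{theorem}

We have not been able to decide whether the term $7\sqrt r$ in Theorem~\ref{thm:main} can be removed, or whether $\floor{(r+2)/4}$ peaks are possible in every rank. The first case of the latter question that we leave open is that of three peaks in rank $10$.

\medskip

The proof of Theorem~\ref{thm:main} has two steps. The first rests on the fact that, for large $q$, almost all subspaces of $\F_q^{2d}$ are complementary to a given subspace $Z$ of dimension $d$. If we glue all of $\F_q^{2d}$ to a vector configuration along $Z$, then the flats that meet $Z$ become negligible, and the ranks of the others are shifted by $d$. Doing this for several subspaces turns counts of common independent sets of several matroids into Whitney numbers. The second step is to prescribe $\ell$ consecutive counts of this kind with a total shift of only $\ell+O(\sqrt\ell)$. For Theorem~\ref{thm:small}, we add a Veronese surface to a configuration in $\F_p^6$ with $W_3>W_4$, and then make $W_5$ large by relaxing hyperplanes that meet the configuration in conics. For Theorem~\ref{thm:graphic}, we transfer the problem to the stable sets of a graph.

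\medskip

Theorem~\ref{thm:main} is modeled on two results about the numbers of stable sets of each size in a graph. Alavi, Malde, Schwenk, and Erd\H{o}s showed that these can appear in any order \cite{AMSE}. For well-covered graphs the first half of the sequence is nondecreasing, and Cutler and Pebody proved the conjecture of Michael and Traves that the second half can appear in any order \cite{CP,MT}. The graphs in Section~\ref{sec:graphs} are a sparse variant of the joins of unions of cliques used in \cite{AMSE}. Lemma~\ref{lm:lift} uses part of a $q$-lift; the idea of reweighting flats by lifting comes from \cite{DLW,DLLW}, and our use of direct sums and truncations follows \cite{DLLW}. The relaxation in Section~\ref{sec:small} is due to Ferroni, Nasr, and Vecchi \cite{FNV}.

\subsection*{Organization of this paper}
Section~\ref{sec:avoid} contains the gluing construction. We use it in Section~\ref{sec:large} to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:peaks}. Theorems~\ref{thm:small} and~\ref{thm:graphic} are proved in Sections~\ref{sec:small} and~\ref{sec:graphs}.

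\section{Flats avoiding subspaces}\label{sec:avoid}

Our matroid terminology is that of \cite{Oxley}, and $[n]=\{1,\dots,n\}$. We identify the flats of a finite configuration of vectors with the subspaces spanned by its subsets. Truncating a matroid to rank $r$ does not change $W_0,\dots,W_{r-1}$. A truncation of an $\F_q$-representable matroid is representable over a finite extension of $\F_q$, by a sufficiently general linear projection.

In this section we fix a prime $p$, a finite-dimensional $\F_p$-vector space $V$, a list of vectors $v_1,\dots,v_N\in V$, and a nonempty list of subspaces $Z_1,\dots,Z_n\subseteq V$. Both lists may have repetitions. We call these data a \emph{system}. A set $I\subseteq[N]$ is \emph{admissible} if, for every $i$, the family $(v_e)_{e\in I}$ is linearly independent modulo $Z_i$. Let $f_k$ be the number of admissible sets of size $k$, and put
\[
d_i=\dim Z_i+1,\qquad S=\sum_{i=1}^n d_i,\qquad \sigma=\sum_{i=1}^n d_i^2 .
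\]
We call $S$ the \emph{shift} of the system.

Let $q\ge p^N$ be a power of $p$, and choose $\alpha_1,\dots,\alpha_N\in\F_q$ linearly independent over $\F_p$. Introduce a new basis vector $a$, and set
\[
\widehat V=(V\otimes\F_q)\oplus\F_qa,\qquad \widehat Z_i=(Z_i\otimes\F_q)\oplus\F_qa,\qquad \hat v_e=v_e+\alpha_ea .
\]
For $I\subseteq[N]$, let $G_I$ be the span of $(\hat v_e)_{e\in I}$. A subspace is \emph{good} if it has the form $G_I$ and meets every $\widehat Z_i$ trivially.

\begin{lemma}\label{lm:lift}
There are exactly $f_k$ good subspaces of dimension $k$.
\end{lemma}

\begin{proof}
If $I$ is admissible, then $(\hat v_e)_{e\in I}$ is linearly independent modulo each $\widehat Z_i$, so $G_I$ is good and has dimension $\abs I$. Conversely, suppose that $G_I$ is good and that $\sum_{e\in I}\beta_ev_e\in Z_i$ with $\beta_e\in\F_p$. Then $\sum_{e\in I}\beta_e\hat v_e$ lies in $G_I\cap\widehat Z_i=0$. Its coefficient of $a$ is $\sum_{e\in I}\beta_e\alpha_e$, so every $\beta_e$ vanishes. Hence $I$ is admissible.

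Finally, suppose that $I$ and $J$ are admissible and $G_I=G_J$. Then $G_{I\cup J}$ is the same good subspace. So $I\cup J$ is admissible and $\abs{I\cup J}=\abs I=\abs J$, which gives $I=J$.
\end{proof}

For each $i$, take a new $\F_q$-vector space $Y_i$ of dimension $d_i$. Inside $\widehat V\oplus Y_1\oplus\dots\oplus Y_n$, let $X_i=\widehat Z_i\oplus Y_i$, a subspace of dimension $2d_i$. Let $M_q$ be the matroid of the configuration consisting of $\hat v_1,\dots,\hat v_N$ and all nonzero vectors of $X_1,\dots,X_n$. In the next lemma, the system is fixed and $q$ tends to infinity through the powers of $p$.

\begin{lemma}\label{lm:glue}
For each $k\ge0$, we have
\[
W_{S+k}(M_q)=f_k\,q^\sigma+O(q^{\sigma-1}).
\]
Moreover, $W_0(M_q)<W_1(M_q)<\dots<W_S(M_q)$ when $q$ is large.
\end{lemma}

\begin{proof}
The number of $j$-dimensional subspaces of $X_i$ is $(1+O(q^{-1}))q^{j(2d_i-j)}$. Thus $X_i$ has $(1+O(q^{-1}))q^{d_i^2}$ subspaces in all. Exactly $q^{d_i^2}$ of them are complements of $\widehat Z_i$ in $X_i$.

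Given a flat $F$, let $F_i=F\cap X_i$, and let $G$ be the span of those $\hat v_e$ that lie in $F$. Then $F=G+F_1+\dots+F_n$. There are at most $2^N$ possibilities for $G$, so only $O(q^{\sigma-1})$ flats have some $F_i$ that is not a complement of $\widehat Z_i$.

Whenever $F_1,\dots,F_n$ are complements, the ambient space is $\widehat V\oplus F_1\oplus\dots\oplus F_n$. So each remaining flat has $\dim F=\dim G+S$, and its $G$ is good because $G\cap\widehat Z_i\subseteq F_i\cap\widehat Z_i=0$. Conversely, any good $G$ and any complements $F_1,\dots,F_n$ give a flat $F=G\oplus F_1\oplus\dots\oplus F_n$. They can be recovered from it, as
\[
F\cap\widehat V=G\qquad\text{and}\qquad F\cap X_i=(G\cap\widehat Z_i)\oplus F_i=F_i .
\]
By Lemma~\ref{lm:lift}, exactly $f_kq^\sigma$ of the remaining flats have rank $S+k$. This proves the first claim.

Now let $0\le k\le S$. Let $\phi(k)$ be the maximum of $\sum_i j_i(2d_i-j_i)$ over nonnegative integers $j_i$ with $\sum_i j_i\le k$. The $i$th summand increases strictly until $j_i=d_i$ and decreases afterwards. Therefore $\phi(0)<\dots<\phi(S)$, and the maximum is attained with $j_i\le d_i$ and $\sum_i j_i=k$. It suffices to show that $W_k(M_q)=\Theta(q^{\phi(k)})$.

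By choosing a basis from the ground set, we can write any flat of rank $k$ as $G_I+F_1+\dots+F_n$, for some subspaces $F_i\subseteq X_i$ with $\sum_i\dim F_i\le k$. This gives the upper bound. For the lower bound, take $(j_i)$ attaining the maximum as above. There are at least $q^{j_i(2d_i-j_i)}$ subspaces $F_i\subseteq X_i$ of dimension $j_i$ with $F_i\cap\widehat Z_i=0$, namely the graphs of linear maps from $j_i$-dimensional subspaces of $Y_i$ to $\widehat Z_i$. Each such $F_i$ projects injectively to $Y_i$. So $F=F_1+\dots+F_n$ has rank $k$ and satisfies $F\cap X_i=F_i$, and we obtain at least $q^{\phi(k)}$ distinct flats.
\end{proof}

\begin{example}
Let $V$ have basis $x,b_1,b_2,b_3$, and let $Z_i$ be spanned by $x-b_i$ for $i\in[3]$. List $x$ with multiplicity $52$ and each $b_i$ with multiplicity $4$. An admissible set cannot contain both a copy of $x$ and a copy of some $b_i$, so $(f_1,f_2,f_3)=(64,48,64)$. The shift is $6$, and hence $W_7>W_8<W_9$ in $M_q$ for large $q$. Truncating gives a representable matroid of rank $10$ whose Whitney numbers are not unimodal.
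\end{example}

\section{Failures of unimodality in large rank}\label{sec:large}

We now prescribe $s^2$ consecutive values of $f_k$ using a shift of $s^2+O(s)$. Almost every admissible set of the relevant sizes will contain one of $s^2$ vectors that we call selectors. The selector limits the size of the set, and its multiplicity controls one value of $f_k$. The shift is small because the selectors lie in a space of dimension $2s$.

\begin{lemma}\label{lm:design}
Let $p$ be a prime, let $s\ge1$, and let $\gamma_0,\dots,\gamma_{s^2-1}$ and $\varepsilon$ be positive real numbers. There are a system over $\F_p$ with shift $s^2+12s+2$ and a number $\lambda>0$ such that $f_0<f_1<\dots<f_{2s+1}$ and
\[
\abs{\lambda^{-1}f_{2s+1+k}-\gamma_k}<\varepsilon\qquad\text{for }0\le k<s^2 .
\]
\end{lemma}

\begin{proof}
Start with two disjoint paths
\[
u_0\,x_0\,u_1\,x_1\cdots u_{s-1}\,x_{s-1}\qquad\text{and}\qquad u'_0\,x'_0\,u'_1\,x'_1\cdots u'_{s-1}\,x'_{s-1}.
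\]
Attach one new vertex to each $x_i$ and $s$ new vertices to each $x'_i$, and call the new vertices \emph{pendants}. The result is a forest $\Gamma$ with $s^2+5s-2$ edges and maximum degree at most $s+2$. Its edges can therefore be partitioned into $s+2$ matchings, some of which may be empty.

Let $V$ have a basis consisting of the vertices of $\Gamma$ and further vectors $y_i,z_i$ for $0\le i<s$. The \emph{selectors} are the vectors
\[
h_{i+sj}=y_i+z_j\qquad(0\le i,j<s).
\]
The subspaces of our system are, for each of the $s+2$ matchings $\mu$, the span $Z_\mu$ of the differences $v-w$ with $vw\in\mu$, together with
\[
Z=\langle z_i,\ y_i-y_0\rangle,\qquad Z'=\langle z_i,\ y_i-u_i\rangle,\qquad Z''=\langle y_i,\ z_i-u'_i\rangle,
\]
where $i$ ranges over $0,\dots,s-1$ in each span. The last three have dimensions $2s-1$, $2s$, and $2s$. So the shift is
\[
(s^2+5s-2)+(s+2)+(6s-1)+3=s^2+12s+2 .
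\]

Consider a set $I$ of vertices and selectors. We claim that $I$ is linearly independent modulo each of these subspaces if and only if
\begin{enumerate}
\item $I$ contains at most one selector;
\item no two vertices in $I$ are adjacent in $\Gamma$; and
\item if $h_{i+sj}\in I$, then $u_i\notin I$ and $u'_j\notin I$.
\end{enumerate}
Indeed, the vertices and $y_0$ form a basis of $V/Z$, and there every selector equals $y_0$. So independence modulo $Z$ is equivalent to (1). Given (1), independence modulo $Z_\mu$ means that $I$ does not contain both ends of an edge of $\mu$, which accounts for (2). Finally, the vertices form a basis of both $V/Z'$ and $V/Z''$, and $h_{i+sj}$ equals $u_i$ in the first quotient and $u'_j$ in the second. This accounts for (3). Call $I$ \emph{allowed} if it satisfies (1)--(3).

Let $t$ and $T$ be positive integers. The list of vectors in our system contains each path vertex $T$ times, each pendant $t$ times, and the selector $h_w$ exactly $\lceil\gamma_wt^{-w}T\rceil$ times. An admissible set uses at most one copy of each vector. Hence $f_k$ is the sum, over the allowed sets of size $k$, of the product of the multiplicities of their elements. We fix $t$ for now and let $T$ tend to infinity.

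An allowed set contains at most $s$ vertices of each path and at most one selector. Call it \emph{full} if all three bounds are attained. The set consisting of $h_0$ and all the $x_i$ and $x'_i$ is full. Considering its subsets, we see that $f_k=\Theta(T^k)$ for $k\le2s+1$. So $f_0<\dots<f_{2s+1}$ for large $T$. An allowed set that is not full contributes $O(T^{2s})$, and therefore
\begin{equation}\label{eq:limit}
\lim_{T\to\infty}\frac{f_{2s+1+k}}{T^{2s+1}}=\sum_{w=0}^{s^2-1}n_{w,k}\,\gamma_w\,t^{k-w},
\end{equation}
where $n_{w,k}$ is the number of full sets containing $h_w$ and exactly $k$ pendants. Note that $n_{w,k}$ does not depend on $t$.

By (2), a full set meets the two paths in
\[
\{u_0,\dots,u_{b-1},x_b,\dots,x_{s-1}\}\qquad\text{and}\qquad\{u'_0,\dots,u'_{b'-1},x'_{b'},\dots,x'_{s-1}\}
\]
for some $0\le b,b'\le s$. Exactly $b+sb'$ pendants have no neighbor among these vertices. If the selector is $h_w$ with $w=i+sj$, then (3) says that $b\le i$ and $b'\le j$. So at most $w$ pendants are available, with equality only when $(b,b')=(i,j)$. It follows that $n_{w,k}=0$ for $w<k$ and that $n_{k,k}=1$.

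For $0\le k<s^2$, the right side of \eqref{eq:limit} is thus $\gamma_k+O(t^{-1})$. We finish by choosing $t$ large, then $T$ large, and setting $\lambda=T^{2s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s$ be the largest integer with $2s^2+14s+3\le r$. The hypothesis forces $r>196$, so $s\ge1$. We have $2(s+1)^2\le r\le2s^2+18(s+1)$, and hence
\[
s^2\ge r/2-9(s+1)\ge r/2-9\sqrt{r/2}\ge\ell .
\]
Form $(\gamma_0,\dots,\gamma_{s^2-1})$ by placing a strictly increasing sequence of $s^2-\ell$ positive numbers, all less than $c_1$, in front of $(c_1,\dots,c_\ell)$. We may assume that $2\varepsilon$ is smaller than every $\gamma_k$ and every nonzero difference $\abs{\gamma_j-\gamma_k}$.

Take the system given by Lemma~\ref{lm:design}, and add $r-(2s^2+14s+3)$ copies of the zero subspace to it. This does not change the admissible sets, and the new shift $S$ satisfies $S+2s+1=r-s^2$. For large $q$, Lemma~\ref{lm:glue} gives $W_0(M_q)<\dots<W_{r-s^2}(M_q)$ and
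\[
\abs{(\lambda q^\sigma)^{-1}W_{r-s^2+k}(M_q)-\gamma_k}<\varepsilon\qquad\text{for }0\le k<s^2 .
\]
By the choice of $\varepsilon$, the strict increase continues up to $W_{r-\ell}(M_q)$. Since $W_{r-1}(M_q)>1$ for large $q$, the rank of $M_q$ is at least $r$. Its truncation to rank $r$ is the required matroid.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:peaks}]
Let $i$ be the last index of a peak. Since $W_{r-1}>W_r$ when $r\ge2$, we have $i\le r-1$ and $W_i>W_{i+1}$. Theorem~\ref{thm:topheavy} then gives $i\ge r/2$. The last indices of different peaks differ by at least $2$. So if there are $m$ peaks, then $2(m-1)\le r/2-1$, which is the upper bound. For the second statement, apply Theorem~\ref{thm:main} with $\ell=2m-1$, with $(c_i)=(2,1,2,\dots,1,2)$, and with $\varepsilon=1/2$.
\end{proof}

\section{Failures of unimodality in small rank}\label{sec:small}

A hyperplane $H$ of a matroid of rank $r$ is \emph{stressed} if every $(r-1)$-element subset of $H$ is independent. Such hyperplanes can be relaxed, much as circuit-hyperplanes can \cite{FNV}. We need the effect on flats of relaxing many of them at once, and we include the short verification.

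\begin{lemma}[cf.\ \cite{FNV}]\label{lm:relax}
Let $\mathcal H$ be a set of stressed hyperplanes of a matroid $M$ of rank $r\ge2$. In the collection of flats of $M$, replace each $H\in\mathcal H$ by all of its $(r-1)$-element subsets. The result is the collection of flats of a matroid $N$ of rank $r$. We have $W_k(N)=W_k(M)$ for $k\ne r-1$, and
\[
W_{r-1}(N)=W_{r-1}(M)+\sum_{H\in\mathcal H}\left(\binom{\abs H}{r-1}-1\right).
\]
\end{lemma}

\begin{proof}
Let $E$ be the ground set. We must check that the new collection is closed under intersection, and that for each member $F$, the members covering $F$ partition $E\setminus F$.

Let $J$ be an $(r-1)$-element subset of some $H\in\mathcal H$. Every proper subset of $J$ is a flat of $M$, because $M|H$ is uniform. Since $J$ spans $H$ in $M$, it determines $H$, and $E$ is the only member of the new collection that properly contains $J$. Also, no $H\in\mathcal H$ is the intersection of two other flats of $M$. Closure under intersection follows.

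A flat of rank less than $r-2$ has the same covers as before. If $F$ has rank $r-2$, then each of its covers $H\in\mathcal H$ is replaced by the sets $F\cup\{e\}$ with $e\in H\setminus F$. Every other proper member is covered only by $E$. This proves the partition property and shows that the ranks are as claimed.
\end{proof}

\begin{lemma}\label{lm:six}
For each large prime $p$, there is a matroid $N_p$ of rank $6$ such that, as $p$ tends to infinity,
\[
W_k(N_p)=\begin{cases}\Theta(p^{90/11})&\text{if $k\in\{3,5\}$,}\\ O(p^8)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $B=\lceil p^{1/11}\rceil$ and $A=\floor{p/(6B)}=\Theta(p^{10/11})$. Write $e_1,e_2,e_3$ for the standard basis of $\F_p^3$. In $\F_p^6=\F_p^3\oplus\F_p^3$, let
\[
E_1=\{(e_i,x): i\in[3],\ x\in[A]^3\}.
\]
Let $E_2$ consist of one vector $(X^2,Y^2,Z^2,YZ,XZ,XY)$ for each point $[X:Y:Z]$ of the projective plane over $\F_p$. Let $M$ be the matroid of $E_1\cup E_2$. It has rank $6$, since $E_1$ spans.

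Counting all subspaces of $\F_p^6$ gives $W_k(M)=O(p^{k(6-k)})$, which is $O(p^8)$ for $k\ne3$. For $x,x',x''\in[A]^3$, the span of $(e_1,x)$, $(e_2,x')$, $(e_3,x'')$ is the graph of the linear map with columns $x,x',x''$. These $A^9$ flats are distinct. As the ground set has $O(A^3)$ elements, we get $W_3(M)=\Theta(A^9)=\Theta(p^{90/11})$.

Next we find many stressed hyperplanes. Consider the linear forms $\psi$ on $\F_p^6$ with coefficient vector
\[
(a_1,a_2,a_3,1,b_2,b_3),\qquad a_1,a_2,a_3\in[(p-1)/2],\quad b_2,b_3\in[B].
\]
No two of them are proportional. The value of $\psi$ at $(e_i,x)\in E_1$ is represented by the positive integer
\[
a_i+x_1+b_2x_2+b_3x_3\le\frac{p-1}2+3AB<p,
\]
so $\ker\psi$ is disjoint from $E_1$. The elements of $E_2$ in $\ker\psi$ correspond to the points of the conic
\[
a_1X^2+a_2Y^2+a_3Z^2+YZ+b_2XZ+b_3XY=0 .
\]
For fixed $b_2$ and $b_3$, the determinant of this quadratic form is a cubic polynomial in $a_1,a_2,a_3$ with leading term $a_1a_2a_3$, so it has at most $3p^2$ zeros. The conic is therefore nonsingular for $\Theta(B^2p^3)$ of our forms.

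A nonsingular conic has $p+1$ points, no three of which are collinear. Given five of them, there is a pair of lines that passes through any chosen four and misses the fifth. So the five corresponding vectors of $E_2$ are linearly independent. Thus each of these $\Theta(B^2p^3)$ forms $\psi$ cuts out a stressed hyperplane of $M$ with $p+1$ elements. This hyperplane spans $\ker\psi$, so different forms give different hyperplanes.

Let $N_p$ be obtained by relaxing all of these hyperplanes. By Lemma~\ref{lm:relax}, only $W_5$ changes, and
\[
W_5(N_p)=O(p^5)+\Theta(B^2p^3)\cdot\Theta(p^5)=\Theta(p^{90/11}).\qedhere
\]
\end{proof}

Since $90/11>8$, the matroid $N_p$ has $W_3>W_4<W_5$ for large $p$. Direct sums produce more peaks.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put $j=r-(5m-4)$ and $h=3(m-1)+j$, and let
\[
M=N_p^{\oplus(m-1)}\oplus U_{2,p}^{\oplus j}.
\]
The rank of $M$ is $2h=r+(m-2)+j\ge r$. The Whitney numbers of a direct sum are the convolution of those of its summands, and those of $U_{2,p}$ are $(1,p,1)$. Write $\Lambda=p^{90(m-1)/11+j}$. By Lemma~\ref{lm:six}, we have $W_k(M)=\Theta(\Lambda)$ for the $m$ values
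\[
k=h,\ h+2,\ \dots,\ h+2(m-1)=r-1,
\]
and $W_k(M)=o(\Lambda)$ for every other $k$. By Theorem~\ref{thm:topheavy}, the sequence is nondecreasing up to $k=h$. For large $p$, the truncation of $M$ to rank $r$ therefore has exactly $m$ peaks.

Taking $m=2$ gives a non-unimodal matroid of each rank $r\ge6$. Matroids of rank at most $1$ have one peak, and so do matroids of rank $2\le r\le5$ by the upper bound in Corollary~\ref{cor:peaks}.
\end{proof}

\section{Failures of unimodality for graphs}\label{sec:graphs}

A set $F$ of edges of a graph is a flat if it contains every edge whose ends are joined by a path in $F$. We cannot glue projective spaces to a graph, but gluing many triangles along an edge has a similar effect: it makes the flats containing that edge rare. The price is that the ranks are shifted by a random amount.

Let $\Gamma$ be a simple graph with $D$ edges, and let $L\ge1$. The cone over $\Gamma$ is obtained by adding a vertex $o$ adjacent to all vertices of $\Gamma$. Let $C_L(\Gamma)$ be obtained from the cone by adding, for each edge $uv$ of $\Gamma$, a set of $L$ new vertices adjacent only to $u$ and $v$. Recall that a set of vertices is \emph{stable} if no two of them are adjacent.

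\begin{lemma}\label{lm:cone}
Let $I$ be a uniformly random stable set of $\Gamma$, and let $\xi$ be an independent binomial random variable with $LD$ trials and success probability $2/3$. The total variation distance between $\abs I+\xi$ and the rank of a uniformly random flat of $C_L(\Gamma)$ is at most
\[
\bigl(1+4(2/3)^L\bigr)^D-1 .
\]
\end{lemma}

\begin{proof}
A flat of $C_L(\Gamma)$ consists of a flat $U$ of the cone together with a choice at each new vertex $w$, with neighbors $u$ and $v$ say. If $uv\in U$, then we take both or neither of $wu$ and $wv$. If $uv\notin U$, then we take at most one of them. Each $w$ at which some edge is taken adds $1$ to the rank. In particular, if $U$ contains exactly $j$ edges of $\Gamma$, then it has $3^{LD}(2/3)^{Lj}$ extensions.

The flats $U$ with $j=0$ are the sets $\{ov:v\in I\}$ with $I$ stable. So, conditioned on $j=0$, the rank of a random flat has the same distribution as $\abs I+\xi$.

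Let $\iota$ be the number of stable sets of $\Gamma$, and fix a set $J$ of $j$ edges of $\Gamma$. A flat $U$ with $U\cap E(\Gamma)=J$ is determined by the set $\{v:ov\in U\}$. Every edge of $\Gamma$ inside this set lies in $J$, so the set becomes stable when we remove the ends of the edges of $J$. There are at most $2j$ such ends, and hence at most $4^j\iota$ choices for $U$. Comparing with the $3^{LD}\iota$ flats that have $j=0$, we find that the probability that $j\ge1$ is at most $\sum_{j\ge1}\binom Dj4^j(2/3)^{Lj}$. This is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphic}]
Fix $m\ge2$, let $g$ tend to infinity through the multiples of $m!$, and put $n=g^2$. For $i\in[m]$, let $\Gamma_i$ be the disjoint union of $g/i$ complete graphs on $2^i-1$ vertices. It has exactly $2^g$ stable sets. The size of a uniformly random one is binomial with mean $\mu_ig$, where $\mu_i=(1-2^{-i})/i$. Since $\mu_i$ is the average of $2^{-1},\dots,2^{-i}$, we have $\mu_1>\dots>\mu_m$.

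Take a copy $\Gamma_{i,l}$ of $\Gamma_i$ for each $i\in[m]$ and $l\in[n]$. Form $\Gamma$ by joining every vertex of $\Gamma_{i,l}$ to every vertex of $\Gamma_{i',l'}$ whenever $i\ne i'$ and $\abs{l-l'}\le1$. We say that the vertices of $\Gamma_{i,l}$ have \emph{type} $i$ and lie in \emph{layer} $l$. The graph $\Gamma$ has $D=O(g^4)$ edges.

For each $i$, there are $2^{gn}$ stable sets all of whose vertices have type $i$, and these $m$ families share only the empty set. In any stable set, vertices in equal or consecutive layers have the same type. So a stable set with vertices of two types must miss some layer. If it misses exactly $e$ layers, then the others form at most $e+1$ intervals, on each of which the type is constant. The number of stable sets with more than one type is therefore at most
\[
\sum_{e\ge1}\binom ne m^{e+1}2^{g(n-e)}=m2^{gn}\bigl((1+m2^{-g})^n-1\bigr)=o(2^{gn}).
\]
Up to an error of $o(1)$ in total variation, we can thus sample a uniformly random stable set by choosing $i\in[m]$ uniformly and then choosing a uniformly random stable set of type $i$. Given $i$, its size has mean $\mu_ig^3$ and variance $O(g^3)$.

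Now take $L=g$, and let $\rho$ be the rank of a uniformly random flat of $C_L(\Gamma)$. The bound in Lemma~\ref{lm:cone} tends to $0$, and $\xi$ has variance $O(g^5)$. By Chebyshev's inequality,
\[
g^{-3}\bigl(\rho-\tfrac23LD\bigr)
\]
converges in distribution to the uniform distribution on $\{\mu_1,\dots,\mu_m\}$.

Fix $2m-1$ disjoint closed intervals of the same length $\theta>0$, centered at the points $\mu_i$ and at the midpoints $(\mu_i+\mu_{i+1})/2$. Each corresponds to $(\theta+o(1))g^3$ consecutive values of $\rho$. The proportion of flats whose rank is among these values tends to $1/m$ for an interval of the first kind, and to $0$ for one of the second kind. So, for large $g$, the largest $W_k$ in any interval of the first kind exceeds the smallest $W_k$ in any interval of the second kind. The two kinds alternate, and hence the matroid of $C_L(\Gamma)$ has at least $m$ peaks.
\end{proof}

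\begin{thebibliography}{BHMPW20}

\bibitem[AMSE87]{AMSE} Y. Alavi, P. J. Malde, A. J. Schwenk, and P. Erd\H{o}s, \emph{The vertex independence sequence of a graph is not constrained}, Congr. Numer. \textbf{58} (1987), 15--23.

\bibitem[BHMPW20]{BHMPW} T. Braden, J. Huh, J. P. Matherne, N. Proudfoot, and B. Wang, \emph{Singular Hodge theory for combinatorial geometries}, arXiv:2010.06088.

\bibitem[CP17]{CP} J. Cutler and L. Pebody, \emph{Maximal-clique partitions and the roller coaster conjecture}, J. Combin. Theory Ser. A \textbf{145} (2017), 25--35.

\bibitem[DLLW26]{DLLW} A. Divoux, M. Larson, C. Lowen, and S. Wang, \emph{Matroid flat counts can have many peaks}, arXiv:2608.07342.

\bibitem[DLW26]{DLW} A. Divoux, C. Lowen, and S. Wang, \emph{Matroid flat counts are not unimodal}, arXiv:2607.22515.

\bibitem[DLM26]{DLM} Y. Dong, Y. Liu, and J. Mao, \emph{A weighted inequality for matroid flats and log-concavity of Whitney numbers}, arXiv:2610.29893.

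\bibitem[DW75]{DW} T. A. Dowling and R. M. Wilson, \emph{Whitney number inequalities for geometric lattices}, Proc. Amer. Math. Soc. \textbf{47} (1975), 504--512.

\bibitem[FNV23]{FNV} L. Ferroni, G. D. Nasr, and L. Vecchi, \emph{Stressed hyperplanes and Kazhdan--Lusztig $\gamma$-positivity for matroids}, Int. Math. Res. Not. IMRN (2023); arXiv:2110.08869.

\bibitem[HW17]{HW} J. Huh and B. Wang, \emph{Enumeration of points, lines, planes, etc.}, Acta Math. \textbf{218} (2017), 297--317.

\bibitem[Lar26]{Larson} M. Larson, \emph{Counterexamples to two conjectures about matroids}, arXiv:2607.02208.

\bibitem[Mas72]{Mason} J. H. Mason, \emph{Matroids: unimodal conjectures and Motzkin's theorem}, Combinatorics (Oxford, 1972), Inst. Math. Appl., 1972, 207--220.

\bibitem[MT03]{MT} T. S. Michael and W. N. Traves, \emph{Independence sequences of well-covered graphs: non-unimodality and the roller-coaster conjecture}, Graphs Combin. \textbf{19} (2003), 403--411.

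\bibitem[Oxl11]{Oxley} J. Oxley, \emph{Matroid theory}, second ed., Oxford University Press, 2011.

\bibitem[Rot71]{Rota} G.-C. Rota, \emph{Combinatorial theory, old and new}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 3, Gauthier-Villars, 1971, 229--233.

\bibitem[Whi89]{Whittle} G. Whittle, \emph{$q$-lifts of tangential $k$-blocks}, J. London Math. Soc. (2) \textbf{39} (1989), 9--15.

\end{thebibliography}

\end{document}
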